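\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{\bf Downward Deviations for the Capacity of the Range:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Asselah and Schapira on the moderate
and large downward deviations for the capacity of the range of a random walk on
$\Z^d$, $d\ge 5$. Two explicit supermartingales take the place of the
multi-scale analysis of occupation densities. One argument gives the upper bound
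in all dimensions, and in dimension six it removes the logarithmic gap with the
lower bound.
\\

MSC 2020 \emph{subject classifications.} Primary 60F10, 60G50.
\end{abstract}

\section{Introduction}\label{sec-intro}
Let $(S_n)_{n\ge 0}$ be a simple random walk on $\Z^d$, with $S_0=0$. Write
$\cR[k,n]:=\{S_k,\dots,S_n\}$ and $\cR_n:=\cR[0,n]$. The capacity of a finite set
$A\subset\Z^d$ is
\[
\cp(A):=\sum_{x\in A}\bP_x(S_k\notin A\text{ for all }k\ge 1),
\]
where $\bP_x$ is the law of a walk started at $x$. This note is about the
probability that $X_n:=\cp(\cR_n)$ falls far below its mean.

Jain and Orey \cite{JO} proved that when $d\ge 5$, almost surely
\begin{equation}\label{LLN}
\lim_{n\to\infty} X_n/n=\gamma_d>0.
\end{equation}
The fluctuations are Gaussian, as shown in \cite{ASS18} for $d\ge 6$ and in
\cite{Sch20} for $d=5$. Asselah and Schapira \cite{AS20} then found the order of
the logarithm of the probability of a downward deviation, for $d=5$ and $d\ge 7$,
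and up to a logarithmic factor for $d=6$. Their proof builds on their study of the
volume of the range \cite{AS17,AS19}. More recently, Adhikari and Park \cite{AP}
used moment estimates to identify the exact constant in dimension five, for
deviations $\zeta$ with $\sqrt n(\log n)^{3/4}\ll\zeta\ll n(\log n)^{-4}$. Their
result does not reach deviations of order $n$, nor dimensions $d\ge 6$.

\paragraph{Main result.}
Define a speed $s=s(n,\zeta)$ and a threshold $\zeta_n$ by
\[
s:=\begin{cases}(\zeta^2/n)^{1/3}&\text{if }d=5\\
\zeta^{1-\frac 2{d-2}}&\text{if }d\ge 6,\end{cases}
\qquad\text{and}\qquad
\zeta_n:=\begin{cases}n^{5/7}&\text{if }d=5\\
n^{2/3}(\log n)^{4/3}&\text{if }d=6\\
n^{\frac{d-2}d}&\text{if }d\ge 7.\end{cases}
\]

\begin{theorem}\label{thm-main}
Let $d\ge 5$. There are positive constants $K$, $\varepsilon$, $\underline\kappa$
and $\overline\kappa$, depending only on $d$, such that for all large $n$ and all
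$K\zeta_n\le\zeta\le\varepsilon n$,
\[
\exp(-\underline\kappa\, s)\ \le\
\bP\big(\cp(\cR_n)-\bE[\cp(\cR_n)]\le-\zeta\big)\ \le\
\exp(-\overline\kappa\, s).
\]
\end{theorem}

\begin{remark}\emph{
This contains Theorems 1.1 ($d\ge 7$) and 1.3 ($d=5$) of \cite{AS20}, which
require $\zeta\ge\zeta_n\log n$. For $d=6$, the exponent in the upper bound of
\cite[Remark 1.5]{AS20} is $\sqrt\zeta/\log(n/\zeta)$, and we have not seen the
matching exponent $\sqrt\zeta$ proved elsewhere. We do not discuss the other
results of \cite{AS20}, on the Gaussian regime, path properties and the upward
large deviation principle.}
\end{remark}

\paragraph{Our approach.}
We start as in \cite{AS20}. Time is cut into blocks of length $T\approx\zeta/s$,
and $X_n$ becomes a sum of independent capacities minus a sum of cross-terms.
The difficulty lies in the second sum. In \cite{AS20} it is compared with a
corrector, which is split according to the occupation density on a sequence of
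scales. Each piece is then controlled through a folding estimate from \cite{AS19},
and the cases $d=5$ and $d\ge7$ are analyzed separately.

Here we follow a single quantity along the trajectory, the \emph{potential} of the
past range at the current position. At time $n$ it has the law of
\[
\Phi_n:=\sum_{y\in\Z^d}G(y)\,h_{\cR_n}(y),
\]
where $G$ is Green's function and $h_A(y)$ is the probability of hitting $A$ from
$y$. There are two steps.
\begin{itemize}
\item As long as the potential stays below $T$, the sum of the cross-terms has an
exponential tail on scale $T$. This comes from a first supermartingale, a version
of Khas'minskii's lemma \cite{Kh} for a set which grows with the walk.
\item The potential is bounded deterministically in terms of
$W_n\approx\sum_{k\le n}(1+\|S_k\|)^{-2}$. A second supermartingale shows that
$\bP(W_n>s)\le Cn^2e^{-s/9}$. It is of Donsker--Varadhan type \cite{DV}, and
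is a probabilistic form of Hardy's inequality.
\end{itemize}
The functional $\Phi_n$ already appears in \cite[Section 6.2]{AS20}. There it is
estimated by the multi-scale method when $d\ge7$, and combined with a bound of
Khas'minskii type to study two independent walks. Our contribution is to reduce
the deviations of one walk to $\Phi_n$, and to bound $\Phi_n$ by $W_n$. For the
lower bounds we use the confinement strategies of \cite{AS20}. The only results
used without proof are \eqref{LLN}, Bernstein's inequality, and the textbook facts
of Section~\ref{sec-notation}.

\paragraph{Heuristics.}
Staying a time $t$ within distance $r$ of the origin has probability about
$\exp(-t/r^2)$, and adds about $t/r^2$ to $W_n$. Thus $W_n$ records the cost of
folding around the origin on all scales at once, which is why the scales need not
be separated.

\paragraph{Organization.}
Section~\ref{sec-prelim} collects elementary estimates on the capacity. The first
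supermartingale is in Section~\ref{sec-transfer}. The second one is in
Section~\ref{sec-UB}, where the upper bound is completed. Section~\ref{sec-LB}
deals with the lower bounds.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation and standard facts}\label{sec-notation}
From now on $d\ge 5$. The letters $c$ and $C$ stand for positive constants which
depend only on $d$ and may change from line to line. We write $\|\cdot\|$ for the
Euclidean norm, $\langle f,g\rangle:=\sum_x f(x)g(x)$, and $(\cF_k)$ for the
filtration of the walk. Green's function $G(x):=\sum_{k\ge0}\bP(S_k=x)$ is
symmetric, and (see \cite{LL})
\begin{equation}\label{Green}
c(1+\|x\|)^{2-d}\le G(x)\le C(1+\|x\|)^{2-d},\qquad \bP(S_k=0)\le C(1+k)^{-d/2}.
\end{equation}
Summing these bounds gives
\begin{equation}\label{Green2}
\sum_y G(y)G(y-x)\le C(1+\|x\|)^{4-d},\qquad
\bE[G(S_k)]=\sum_{i\ge k}\bP(S_i=0)\le C(1+k)^{1-d/2}.
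\end{equation}
For a finite set $A$, let $h_A(x):=\bP_x(S_k\in A\text{ for some }k\ge0)$, and
$e_A(x):=\mathbf 1_A(x)\,\bP_x(S_k\notin A\text{ for all }k\ge1)$. The last exit
decomposition \cite{LL} reads
\begin{equation}\label{last}
h_A(x)=\sum_{a\in A}G(x-a)e_A(a)\ \le\ \sum_{a\in A}G(x-a).
\end{equation}
The \emph{potential} of $A$ is
\[
u_A(x):=\sum_yG(y-x)h_A(y)=\bE_x\Big[\sum_{k\ge0}h_A(S_k)\Big],
\]
so that $\Phi_n=u_{\cR_n}(0)$. Like $h_A$, it is increasing and subadditive in $A$.
By \eqref{Green2} and \eqref{last} one has $u_A\le C|A|$, and by the Markov
property
\begin{equation}\label{Poisson}
\bE_x[u_A(S_1)]=u_A(x)-h_A(x).
\end{equation}
We often use \emph{time reversal}: the set $\cR_k-S_k$ has the law of $\cR_k$, and
is independent of $(S_{k+i}-S_k)_{i\ge0}$.

For an integer $L\ge2$, let $Q(L):=(-L,L)^d\cap\Z^d$ and
$\varphi(x):=\prod_{i\le d}\cos(\frac{\pi x_i}{2L})$. Stopping the martingale
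$\varphi(S_k)/\cos(\frac\pi{2L})^k$ on leaving $Q(L)$, where it vanishes, gives the
usual confinement estimate
\begin{equation}\label{confine}
\bP(\cR_\ell\subset Q(L))\ge\cos(\tfrac\pi{2L})^\ell\ge\exp(-C\ell/L^2).
\end{equation}

Finally we recall Bernstein's inequality \cite[Section 2.8]{BLM}. If
$Y_1,\dots,Y_m$ are independent and centered, with $|Y_j|\le b$ and
$\sum_j\var(Y_j)\le v$, then for $t>0$,
\begin{equation}\label{Bernstein}
\bP(Y_1+\dots+Y_m\ge t)\le\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\end{equation}

\subsection{On the capacity}
By \eqref{last} and the symmetry of $G$, one has
$\langle e_A,h_B\rangle=\langle e_B,h_A\rangle$. In particular
\begin{equation}\label{sweep}
\cp(A)=\langle e_D,h_A\rangle\le\cp(D),\qquad\text{whenever }A\subset D.
\end{equation}
Also, by \eqref{Green} and \eqref{last}, for some constant $c_0>0$,
\begin{equation}\label{inQ}
c_0L^{2-d}\,\cp(A)\le h_A(x)\le1,\qquad\text{whenever }A\subset Q(L)
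\text{ and }x\in Q(L).
\end{equation}
The \emph{cross-term} of two finite sets is
$\chi(A,B):=\cp(A)+\cp(B)-\cp(A\cup B)$. Bounds of the following kind are used in
\cite{ASS18,AS20}.

\begin{lemma}\label{lem-cross}
One has $0\le\chi(A,B)\le2\sum_{y\in B}h_A(y)$. If $A,B\subset Q(L)$, then also
$\chi(A,B)\ge c_0L^{2-d}\,\cp(A)\cp(B)$.
\end{lemma}
\begin{proof}
Let $D=A\cup B$. Since $\max(h_A,h_B)=1$ on $D$, \eqref{sweep} gives
\[
\chi(A,B)=\langle e_D,h_A+h_B-1\rangle=\langle e_D,\min(h_A,h_B)\rangle\ge0.
\]
As $e_D\le e_A$ on $A$ and $e_D\le e_B$ on $B$, this is at most
$\langle e_A,h_B\rangle+\langle e_B,h_A\rangle=2\langle e_B,h_A\rangle$, and
$e_B\le\mathbf 1_B$. For the last claim use \eqref{inQ}, and note that the total
mass of $e_D$ is at least $\max(\cp(A),\cp(B))$.
\end{proof}

Thus the capacity is subadditive, and $0\le X_n-X_k\le n-k$ for $k\le n$. Set
$\psi(k):=\sqrt k$ if $d=5$, $\psi(k):=(\log k)^2$ if $d=6$, and $\psi(k):=1$ if
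$d\ge7$. The next bounds are not sharp when $d\le6$ (see \cite{ASS18,Sch20}), but
they suffice. The variance is handled by Le Gall's dyadic argument \cite{LG}.

\begin{lemma}\label{lem-moments}
For $k\ge2$ and $\ell\ge0$,
\begin{equation}\label{means}
\bE[\Phi_k]\le C\psi(k),\qquad
0\le\bE[X_k]+\bE[X_\ell]-\bE[X_{k+\ell}]\le C\psi(k).
\end{equation}
If $k$ is a power of two, then also $\var(X_k)\le Ck\psi(k)$.
\end{lemma}
\begin{proof}
Let $\widetilde S$ be an independent copy of $S$. By \eqref{last} and
\eqref{Green2},
\begin{equation}\label{meanh}
\bE[h_{\cR_k}(\widetilde S_j)]\le\sum_{i=0}^k\bE[G(S_{i+j})]
\le C\sum_{i=0}^k(1+i+j)^{1-d/2}.
\end{equation}
Summing over $j\ge0$ yields $\bE[\Phi_k]\le C\sum_{i\le k}(1+i)^{2-d/2}\le C\psi(k)$.
Next, $X_{k+\ell}$ is the sum of the independent variables $X_k$ and
$\cp(\cR[k,k+\ell])$, minus their cross-term. By time reversal and
Lemma~\ref{lem-cross}, this cross-term is stochastically dominated by
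$2\sum_{j\le\ell}h_{\cR_k}(\widetilde S_j)$. Its mean is therefore at most
$2\bE[\Phi_k]$, which proves \eqref{means}.

Now take $\ell=k\ge1$, and let $\sigma_k^2:=\var(X_k)$. Since $h\le1$,
\eqref{meanh} bounds the $L^2$-norm of $h_{\cR_k}(\widetilde S_j)$ by
$C(1+j)^{1-d/4}$. The triangle inequality in $L^2$ gives
\[
\frac{\sigma_{2k}}{\sqrt{2k}}\le\frac{\sigma_k}{\sqrt k}
+\frac C{\sqrt k}\sum_{j=0}^k(1+j)^{1-d/4}.
\]
The last term is at most $Ck^{1/4}$ if $d=5$, at most $C$ if $d=6$, and at most
$Ck^{-1/4}$ if $d\ge7$. It remains to sum along powers of two.
\end{proof}

\subsection{Cutting time into blocks}
Let $T$ be a power of two with $2\le T\le n$, and let $m:=\lfloor n/T\rfloor$. For
$j\ge1$ set
\[
B_j:=\cR[(j-1)T,jT],\qquad\text{and}\qquad\eta_j:=u_{B_j}(S_{jT}).
\]
By time reversal, the pairs $(\cp(B_j),\eta_j)$ are independent copies of
$(X_T,\Phi_T)$.

\begin{lemma}\label{lem-blocks}
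There is a constant $K_0\ge2$ such that, if
\begin{equation}\label{hyp}
\zeta\ge K_0\Big(T+\frac{n\psi(T)}T\Big),
\end{equation}
then
\begin{equation}\label{blocks}
\bP\Big(\Big|\sum_{j=1}^m\cp(B_j)-\bE[X_n]\Big|\ge\frac\zeta2\Big)
+\bP\Big(\sum_{j=1}^m\eta_j\ge\frac\zeta{32}\Big)\le3e^{-c\zeta/T}.
\end{equation}
In particular, $\bP(X_n\ge\bE[X_n]+\zeta)\le3e^{-c\zeta/T}$.
\end{lemma}
\begin{proof}
By \eqref{means}, both $|m\bE[X_T]-\bE[X_n]|$ and $m\bE[\Phi_T]$ are at most
$T+Cm\psi(T)$, hence at most $\zeta/64$ if $K_0$ is large. The variables $X_T$ and
$\Phi_T$ take values in $[0,CT]$. By Lemma~\ref{lem-moments} their variances are at
most $CT\psi(T)$; for $\Phi_T$ use $\bE[\Phi_T^2]\le CT\,\bE[\Phi_T]$. Now apply
\eqref{Bernstein} with $t=\zeta/64$, $b=CT$ and $v=CT\zeta$. The last claim
follows since $X_n\le T+\sum_{j\le m}\cp(B_j)$ and $T\le\zeta/2$.
\end{proof}

\begin{remark}\label{rem-T}\emph{
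Fix $\theta>0$, and let $T$ be the power of two in
$[\theta\zeta/s,\,2\theta\zeta/s)$. If $K$ and $n$ are large enough, depending on
$\theta$, then \eqref{hyp} holds for all $K\zeta_n\le\zeta\le n$. Indeed, in this
range $s\ge n^{1/7}$, so that $T=o(\zeta)$. Moreover $\zeta/s$ equals
$(n\zeta)^{1/3}$ if $d=5$, and $\zeta^{2/(d-2)}$ if $d\ge6$. Hence $T\to\infty$,
and for a constant $C_\theta$,
\[
\frac{n\psi(T)}{T\zeta}\le C_\theta\Big(\frac{\zeta_n}\zeta\Big)^{p},
\qquad\text{with }p=\frac76\text{ if }d=5,\quad p=\frac d{d-2}\text{ if }d\ge6.
\]}
\end{remark}

\section{Transfer of downward deviations to the potential}\label{sec-transfer}
We show here that a downward deviation costs at least $\exp(-c\zeta/T)$, unless the
potential exceeds $T$ at some time.

\begin{proposition}\label{prop-transfer}
Under \eqref{hyp},
\[
\bP(X_n-\bE[X_n]\le-\zeta)\le Ce^{-c\zeta/T}+n\,\bP(\Phi_n>T).
\]
\end{proposition}
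\begin{proof}
Let $A_k:=\cR_{T\lfloor k/T\rfloor}$ be the range up to the end of the last
completed block, and set
\[
D_k:=\frac12\sum_{0\le i<k}h_{A_i}(S_i)-\sum_{1\le j\le k/T}\eta_j.
\]
By Lemma~\ref{lem-cross}, for $k=(j-1)T$,
\[
\chi(\cR_k,B_j)\le2\sum_{i=k}^{k+T}h_{\cR_k}(S_i)
\le4\sum_{i=k}^{k+T-1}h_{A_i}(S_i),
\]
where we used that $h_{\cR_k}(S_{k+T})\le1=h_{\cR_k}(S_k)$. Adding the blocks one
at a time, we obtain
\[
X_n\ge X_{mT}\ge\sum_{j=1}^m\cp(B_j)-8\sum_{j=1}^m\eta_j-8D_{mT}.
\]
Outside the two events in \eqref{blocks}, the inequality $X_n-\bE[X_n]\le-\zeta$
therefore forces $D_{mT}\ge\zeta/32$. To bound the probability of this event,
define
\[
Z_k:=\big(T+u_{A_k}(S_k)\big)\,e^{D_k/T},\qquad\text{and}\qquad
\tau:=\inf\{k\ge0:u_{A_k}(S_k)>T\}.
\]
We claim that $(Z_{k\wedge\tau})_{k\ge0}$ is a supermartingale. If $k+1=jT$, then
$A_{k+1}=A_k\cup B_j$, and by subadditivity
\[
T+u_{A_{k+1}}(S_{k+1})\le T+u_{A_k}(S_{k+1})+\eta_j
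\le\big(T+u_{A_k}(S_{k+1})\big)e^{\eta_j/T}.
\]
If $T$ does not divide $k+1$, then $A_{k+1}=A_k$. Writing $u=u_{A_k}(S_k)$ and
$h=h_{A_k}(S_k)$, we get in both cases
\[
Z_{k+1}\le\big(T+u_{A_k}(S_{k+1})\big)\,e^{h/(2T)}e^{D_k/T}.
\]
On $\{k<\tau\}$ one has $T+u\le2T$, and \eqref{Poisson} gives
\[
\bE\big[T+u_{A_k}(S_{k+1})\mid\cF_k\big]=T+u-h
\le(T+u)\Big(1-\frac h{2T}\Big)\le(T+u)e^{-h/(2T)}.
\]
This proves the claim. Since $Z_0\le CT$ and $Z_k\ge Te^{D_k/T}$, Markov's
inequality yields
\[
\bP\big(D_{mT}\ge\zeta/32,\ \tau\ge mT\big)\le Ce^{-\zeta/(32T)}.
\]
Finally $u_{A_k}(S_k)\le u_{\cR_k}(S_k)$, which by time reversal has the law of
$\Phi_k$. As $\Phi_k\le\Phi_n$ for $k\le n$, a union bound gives
$\bP(\tau<mT)\le n\,\bP(\Phi_n>T)$.
\end{proof}

\section{Upper Bounds}\label{sec-UB}
It remains to estimate the tail of $\Phi_n$. Set
\[
f(x):=\frac1{400+\|x\|^2},\qquad\text{and}\qquad W_n:=\sum_{k=0}^nf(S_k).
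\]

\subsection{Two estimates}
\begin{lemma}\label{lem-Hardy}
For $n\ge1$, one has $\bE[\exp(W_n/9)]\le Cn^2$.
\end{lemma}
\begin{proof}
Fix $x\in\Z^d$, and put $q:=400+\|x\|^2$ and $\delta:=1+2\,x\cdot S_1$. Then
\[
f(x+S_1)=\frac1{q+\delta}=\frac1q-\frac\delta{q^2}+\frac{\delta^2}{q^2(q+\delta)}.
\]
We have $\bE[\delta]=1$, $\bE[\delta^2]=1+\frac4d\|x\|^2\le\frac45q$, and
$q+\delta\ge q-2\sqrt q\ge\frac9{10}q$. Hence
\[
\bE[f(x+S_1)]\le\frac1q-\frac1{q^2}+\frac8{9q^2}\le f(x)\,e^{-f(x)/9}.
\]
Thus $f(S_{k+1})e^{W_k/9}$ is a supermartingale with mean at most $f(0)$. The
result follows because $f(S_{n+1})\ge c/n^2$.
\end{proof}

The second estimate is deterministic. The term $r^2$ in its proof plays the role
of \cite[Lemma 4.1]{AS20}.

\begin{lemma}\label{lem-det}
There is a constant $C_1$ such that for $n\ge1$ and $w\ge1$, on the event
$\{W_n\le w\}$,
\[
\Phi_n\le C_1\sqrt{nw}\quad\text{if }d=5,\qquad\text{and}\qquad
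\Phi_n\le C_1w^{\frac2{d-4}}\quad\text{if }d\ge6.
\]
\end{lemma}
\begin{proof}
For $r\ge1$ and $a\in\Z^d$,
\[
\sum_{\|y\|\ge r}G(y)G(y-a)\le C(r+\|a\|)^{4-d}.
\]
Indeed, this follows from \eqref{Green2} if $\|a\|\ge r/2$. Otherwise
$\|y-a\|\ge\|y\|/2$, and the sum is at most
$C\sum_{\|y\|\ge r}\|y\|^{4-2d}\le Cr^{4-d}$. In the definition of $\Phi_n$, bound
$h_{\cR_n}(y)$ by $1$ when $\|y\|<r$, and by \eqref{last} when $\|y\|\ge r$. This
gives
\[
\Phi_n\le Cr^2+C\sum_{k=0}^n(r+\|S_k\|)^{4-d}.
\]
If $d\ge6$, the last sum is at most $Cr^{6-d}W_n$, and we take $r=w^{1/(d-4)}$. If
$d=5$, we take $r=1$; by the Cauchy--Schwarz inequality the sum is at most
$C\sqrt{nW_n}$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm-main}}
For $w=s$, the bound of Lemma~\ref{lem-det} equals $C_1\zeta/s$ in every dimension.
Choose $T$ as in Remark~\ref{rem-T} with $\theta=C_1$, so that
$\{\Phi_n>T\}\subset\{W_n>s\}$. Proposition~\ref{prop-transfer} and
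Lemma~\ref{lem-Hardy} give
\[
\bP(X_n-\bE[X_n]\le-\zeta)\le Ce^{-cs}+n\,\bP(W_n>s)\le Ce^{-cs}+Cn^3e^{-s/9}.
\]
Since $s\ge n^{1/7}$, this is at most $e^{-\overline\kappa s}$ for large $n$. \qed

\section{Lower Bounds}\label{sec-LB}
We prove the lower bound in Theorem~\ref{thm-main}, taking $n$ large throughout.
By \eqref{LLN} and bounded convergence, there is $\gamma>0$ such that
$\bE[X_k]\ge\gamma k$ for all $k\ge0$.

\subsection{Dimension six and larger}
Here only an initial piece of the walk is confined. Let
$L:=\lceil\zeta^{1/(d-2)}\rceil$. By \eqref{inQ}, all subsets of $Q(L)$ have
capacity at most $C_2\zeta$, for some constant $C_2$. Let
$\ell:=\lceil(C_2+2)\zeta/\gamma\rceil$, which is less than $n$ if $\varepsilon$ is
small. The events
\[
F:=\{\cR_\ell\subset Q(L)\}\qquad\text{and}\qquad
E:=\{\cp(\cR[\ell,n])\le\bE[X_{n-\ell}]+1\}
\]
are independent. On $E\cap F$, subadditivity and \eqref{means} give
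\[
X_n\le C_2\zeta+\bE[X_{n-\ell}]+1
\le\bE[X_n]+C_2\zeta-\gamma\ell+C\psi(\ell)+1\le\bE[X_n]-\zeta.
\]
Now $\bP(F)\ge e^{-Cs}$ by \eqref{confine}, and by Markov's inequality
$\bP(E)\ge1/(\bE[X_{n-\ell}]+1)\ge1/(n+2)$. As $s\ge n^{1/7}$, this proves the lower
bound. \qed

\subsection{Dimension five}
Here the whole walk is confined. Let $L$ be the largest integer such that
$c_0L^{-3}(\gamma n/4)^2\ge4\zeta$, and let $F:=\{\cR_n\subset Q(L)\}$. Since $L$ is
of order $(n^2/\zeta)^{1/3}$, \eqref{confine} gives $\bP(F)\ge e^{-C_3s}$, for some
constant $C_3$. With $k:=\lfloor n/2\rfloor$, set
\[
V_1:=\cp(\cR_k),\qquad V_2:=\cp(\cR[k,n]),\qquad v_i:=\bE[V_i]\ge\gamma n/3,
\]
and $E:=\{V_1\le v_1+\zeta,\ V_2\le v_2+\zeta\}$. Take $\varepsilon\le\gamma/36$. We
claim that on $E\cap F$,
\[
X_n\le v_1+v_2-2\zeta\le\bE[X_n]-\zeta.
\]
The second inequality follows from \eqref{means}. For the first one, suppose that
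$V_1$ and $V_2$ are both at least $\gamma n/4$. Then Lemma~\ref{lem-cross} gives
$X_n\le V_1+V_2-4\zeta$, which is enough. Otherwise
$V_i\le v_i-\gamma n/12\le v_i-3\zeta$ for some $i$, and we use $X_n\le V_1+V_2$.

Finally, choose $T$ as in Remark~\ref{rem-T}, with a small $\theta$. Condition
\eqref{hyp} still holds with $k$ or $n-k$ in place of $n$, so the last claim of
Lemma~\ref{lem-blocks} gives $\bP(E^c)\le6e^{-cs/\theta}$, with $c$ independent of
$\theta$. For $\theta=c/(2C_3)$, and $K$ large enough, we conclude that
\[
\bP(X_n-\bE[X_n]\le-\zeta)\ge\bP(F)-\bP(E^c)\ge e^{-C_3s}-6e^{-2C_3s}
\ge e^{-2C_3s}.
\]
This completes the proof of Theorem~\ref{thm-main}. \qed

\end{document}
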